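\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\legendre}[2]{\big(\tfrac{#1}{#2}\big)}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Infinitely many elliptic curves over the rationals have rank $2$: a classical proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zywina's theorem that the elliptic curves over $\QQ$ of rank exactly $2$ have infinitely many $j$-invariants. The curves are explicit, and their rank is read off from a few Legendre symbols. In place of the theorem of Tao and Ziegler, we use a second moment estimate that needs only the Siegel--Walfisz theorem and the fundamental lemma of the sieve.
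\end{abstract}

\maketitle

\section{Introduction}

The rational points of an elliptic curve $E/\QQ$ form a finitely generated abelian group, whose rank is called the \defi{rank} of $E$. It is easy to write down infinitely many curves with two independent points. It is harder to rule out a third point infinitely often. Byeon and Jeong \cite{BJ,Jeong} obtained infinitely many curves of rank exactly $2$ under the parity conjecture, and Zywina \cite{Zyw25} gave the first unconditional result.

\begin{thm}[Zywina]\label{T:MAIN}
The elliptic curves over $\QQ$ of rank $2$ fall into infinitely many isomorphism classes over $\Qbar$.
\end{thm}

Zywina's proof relies on the polynomial Szemer\'edi theorem for the primes of Tao and Ziegler \cite{TZ}. His later treatment of all ranks up to $4$ over any number field \cite{Zyw26} relies on Kai's extension \cite{Kai} of the Green--Tao--Ziegler theorem. Achenjang and Woo \cite{AW} have since found infinitely many curves of rank $2$ in certain quadratic twist families, using higher order Fourier analysis.

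The proof of Theorem~\ref{T:MAIN} given here uses no additive combinatorics, nor even the circle method. It is based on the following curves.

\begin{thm}\label{T:examples}
Let $p\equiv 3 \pmod 8$ and $r\equiv 1 \pmod 8$ be primes with $\legendre{p}{r}=-1$. Let $n,u,v,w$ be natural numbers with $u^2+v^2=w^2$, and suppose that
\[
q:=p+16n^4r \quad\text{ and }\quad \ell:=(2uv)^2p+(u^2-v^2)^2q
\]
are prime. Then the elliptic curve $E/\QQ$ given by
\[
y^2=x^3+8n^2r\ell\, x^2-pr\ell^2\, x
\]
has rank $2$.
\end{thm}

For example, $(p,r,n,u,v,w)=(3,41,1,3,4,5)$ gives $q=659$ and $\ell=34019$.

We prove Theorem~\ref{T:examples} in \S\ref{S:examples} by a descent that involves no homogeneous spaces and no $2$-adic computation. In \S\ref{S:main} we produce the primes $r$, $q$ and $\ell$ one after another, each time by the same lemma. It says that for fixed polynomials $f$ and $g$, almost every polynomial $mf+ng$ without a fixed prime divisor takes a prime value.

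\subsection{Aside: where the curves come from}

This subsection gives motivation and credit; the proofs do not depend on it.

The general plan is that of \cite{Zyw25}: choose curves with a point of order $2$ and so few bad primes that the visible points account for everything allowed by a descent. Our model has discriminant $2^6p^2qr^3\ell^6$. Its reduction types at $p$, $q$, $r$ and $\ell$ are $\operatorname{I}_2$, $\operatorname{I}_1$, $\operatorname{III}$ and $\operatorname{I}_0^*$, which are also the singular fibers of Zywina's elliptic surface. The rational points come from a known family of twists of rank $2$, due to Howe, Lepr\'evost and Poonen \cite[Proposition~4]{HLP} and written out by Rubin and Silverberg \cite[Corollary~3.3]{RS}. Applied to $y^2=x^3+8n^2rx^2-prx$, it gives the twists by $(u^2+v^2)\ell$ after a change of parameter.

For fixed $n$, $u$ and $v$, Theorem~\ref{T:examples} asks for simultaneous prime values of four linear forms in $(p,r)$. This is a problem of the same kind as finding four primes in arithmetic progression. The point of this note is that $n$, $u$ and $v$ need not be fixed. Since $n$ occurs to the fourth power in $q$ and $u^2+v^2$ is a square, these parameters contribute no bad primes of their own, and we can average over them. The resulting second moments involve only \emph{two} linear forms in two variables, so it is enough to understand primes in residue classes.

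Averaging over polynomials to obtain prime values is also a known idea. See Skorobogatov and Sofos \cite{SS}, who apply it to rational points, and especially Browning, Sofos and Ter\"av\"ainen \cite[Theorem~1.2]{BST}, who vary only two coefficients and save any power of the logarithm. Lemma~\ref{L:average} is a variant for pencils. As we need no asymptotic formula, it has a short direct proof, in which we compare the primes with the Cram\'er--Granville model \cite{Gra}.

\section{Descent via two-isogeny}\label{S:background}

Let $a$ and $b$ be integers such that neither $b$ nor $b':=a^2-4b$ is a square. Consider the $2$-isogenous elliptic curves
\[
E\colon y^2=x(x^2+ax+b) \quad\text{ and }\quad E'\colon y^2=x(x^2-2ax+b').
\]
Define $\delta\colon E(\QQ)\to \QQ^\times/(\QQ^\times)^2$ by sending the identity to $1$, the point $(0,0)$ to $b$, and any other point $(x,y)$ to $x$. Define $\delta'$ on $E'(\QQ)$ in the same way, with $b'$ in place of $b$. We identify each square class with the squarefree integer in it.

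We use the following standard facts \cite[\S\S3.5--3.6]{ST}. The maps $\delta$ and $\delta'$ are homomorphisms, every element of $\delta(E(\QQ))$ divides $b$, every element of $\delta'(E'(\QQ))$ divides $b'$, and
\begin{equation}\label{E:rank}
2^{\rank E(\QQ)}=\tfrac14\, |\delta(E(\QQ))|\cdot|\delta'(E'(\QQ))|.
\end{equation}
Throughout the paper, $\pi$ denotes a prime.

\begin{lemma}\label{L:norm}
Take any $d\in \delta(E(\QQ))$. If $b'<0$, then $d>0$. If $\ord_\pi(b')$ is odd and $\pi\nmid d$, then $d$ is a square modulo $\pi$. The same holds for $d\in\delta'(E'(\QQ))$ with $b$ in place of $b'$.
\end{lemma}
\begin{proof}
For a point $(x,y)\in E(\QQ)$, the class $\delta((x,y))$ contains the nonzero number $x^2+ax+b=(x+a/2)^2-b'/4$. Hence $d=\alpha^2-b'\beta^2$ for some $\alpha,\beta\in\QQ$, which gives the first claim. In the second claim, $\alpha^2$ and $b'\beta^2$ have different valuations at $\pi$, so the smaller one is $\ord_\pi(d)=0$. By parity it is that of $\alpha^2$, and thus $d\equiv\alpha^2\pmod \pi$. The argument applies to $E'$ as well since $(-2a)^2-4b'=16b$.
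\end{proof}

\section{Proof of Theorem~\ref{T:examples}}\label{S:examples}

We have $u\neq v$ because $u^2+v^2$ is a square. So $\ell>q>\max(p,r)$, and the four primes are odd and distinct. In the notation of \S\ref{S:background}, we have $b=-pr\ell^2$ and $b'=4qr\ell^2$, and the two curves are
\[
E\colon y^2=x\big((x+4n^2r\ell)^2-qr\ell^2\big),\qquad
E'\colon y^2=x\big((x-8n^2r\ell)^2+4pr\ell^2\big).
\]
They contain, respectively, the points
\[
P=\Big(-\frac{4n^2r\ell(u-v)^2}{w^2},\ \frac{2nr\ell^2(u-v)}{w^3}\Big),\qquad
Q=\Big(\frac{16n^2r\ell v^2}{w^2},\ \frac{8nr\ell^2v}{w^3}\Big).
\]
Indeed, using $16n^4r=q-p$ and $w^4=(2uv)^2+(u^2-v^2)^2$, we find that the quadratic factors at these $x$-coordinates are
\[
\frac{r\ell^2}{w^4}\big((q-p)(2uv)^2-qw^4\big)=-\frac{r\ell^3}{w^4}
\quad\text{ and }\quad
\frac{4r\ell^2}{w^4}\big((q-p)(u^2-v^2)^2+pw^4\big)=\frac{4r\ell^3}{w^4}.
\]

\begin{lemma}\label{L:images}
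We have $\delta(E(\QQ))=\langle -pr,\,-r\ell\rangle$ and $\delta'(E'(\QQ))=\langle qr,\,r\ell\rangle$.
\end{lemma}
\begin{proof}
Note that $q\equiv p\pmod{8r}$. Modulo $r$, the integers $-1$ and $2$ are squares, while $p$ and $q$ are not.

The image of $\delta$ lies in $\langle -1,p,r,\ell\rangle$ and contains $\delta((0,0))=-pr$ and $\delta(P)=-r\ell$. It therefore suffices to show that it meets $\langle -1,p\rangle$ trivially. Lemma~\ref{L:norm} excludes $\pm p$, which are nonsquares modulo $r$, and $-1$, which is a nonsquare modulo $q$.

Since $b<0$, Lemma~\ref{L:norm} shows that the image of $\delta'$ lies in $\langle 2,q,r,\ell\rangle$. It contains $\delta'((0,0))=qr$ and $\delta'(Q)=r\ell$, so it suffices to show that it meets $\langle 2,q\rangle$ trivially. Lemma~\ref{L:norm} excludes $q$ and $2q$, which are nonsquares modulo $r$, and $2$, which is a nonsquare modulo $p$.
\end{proof}

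Both images have order $4$, so $E$ has rank $2$ by (\ref{E:rank}). This proves Theorem~\ref{T:examples}.

\begin{remark}
Although we do not need it, we have $E(\QQ)\cong\ZZ/2\ZZ\times\ZZ^2$, as for the curves of \cite{Zyw25}. The only rational point of order $2$ is $(0,0)$, and it is not in $2E(\QQ)$ since $\delta((0,0))\neq1$. At $r$ and $\ell$ the reduction is additive and the component groups are $2$-groups. So the order of the odd part of the torsion subgroup is a power of both $r$ and $\ell$, and hence is $1$.
\end{remark}

\section{Proof of Theorem~\ref{T:MAIN}}\label{S:main}

\subsection{Two classical estimates}

Let $\NN=\{1,2,\ldots\}$. For $j\in\NN$, set $\theta(j)=\log j$ if $j$ is prime and $\theta(j)=0$ otherwise. The \emph{Siegel--Walfisz theorem} \cite[Corollary~5.29]{IK} says that for every $C>0$,
\begin{equation}\label{E:SW}
\sum_{\substack{j\leq x\\ j\equiv a \bmod \Delta}}\theta(j)=\mathbf 1_{\gcd(a,\Delta)=1}\,\frac{x}{\varphi(\Delta)}+O_C\Big(\frac{N}{(\log N)^{C}}\Big),
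\end{equation}
uniformly for $N\geq 3$, $0\leq x\leq N$, $1\leq \Delta\leq(\log N)^C$ and $a\in\ZZ$.

Let $z\geq 2$ and let $W$ be the product of the primes $\pi<z$. Take $h\in\ZZ[T]$ of degree at most $d$, let $\rho(\pi)$ be its number of roots modulo $\pi$, and suppose that $\rho(\pi)<\pi$ for all $\pi<z$. The \emph{fundamental lemma of the sieve} says that for $M\geq z^3$,
\begin{multline}\label{E:FL}
\#\{1\leq k\leq M:\gcd(h(k),W)=1\}\\
=\Big(1+O_d\big(e^{-\log M/(3\log z)}\big)\Big)\,M\prod_{\pi<z}\Big(1-\frac{\rho(\pi)}{\pi}\Big)+O(M^{2/3}).
\end{multline}
This is \cite[Fundamental Lemma~6.3]{IK} with level $M^{1/3}$, each remainder term being bounded trivially by its modulus. The estimate is uniform in $h$ because $\rho(\pi)\leq\min(d,\pi-1)$. By Mertens' theorem, the same inequality shows that the product in (\ref{E:FL}) is $\gg_d(\log z)^{-d}$.

\subsection{Prime values in a pencil of polynomials}

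Call a polynomial in $\ZZ[T]$ \defi{admissible} if no prime divides all of its values on $\ZZ$. In this subsection, we fix linearly independent $f,g\in\ZZ[T]$ such that $f(k)$ and $g(k)$ are coprime natural numbers for every $k\in\NN$.

\begin{lemma}\label{L:average}
For every $A>0$ there is a $B>0$ with the following property. As $X\to\infty$, there are only $O(X^2/(\log X)^A)$ pairs of natural numbers $m,n\leq X$ for which $mf+ng$ is admissible but takes no prime value at a natural number $k\leq(\log X)^B$.
\end{lemma}
\begin{proof}
We take $X$ large and allow implied constants to depend on $f$, $g$ and $A$. Set
\[
d:=\max(\deg f,\deg g),\qquad L:=\log X,\qquad z:=L^{A+4},\qquad K:=\lfloor L^B\rfloor.
\]
Here $B$ is a constant so large that $K\geq z^3$ and the factor $1+O_d(\cdot)$ in (\ref{E:FL}) is at least $1/2$ when $M=K$. Write $\lambda_k:=mf(k)+ng(k)$. There is an $N=XL^{O(1)}$ such that $1\leq\lambda_k\leq N$ for all $m,n\leq X$ and $k\leq K$.

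Define $\nu(j):=W/\varphi(W)$ if $\gcd(j,W)=1$ and $\nu(j):=0$ otherwise, and set $F:=\theta-\nu$. By Mertens' theorem we have $W/\varphi(W)\ll L$, so $|F(j)|\ll L$ for $j\leq N$. If $(m,n)$ is one of the pairs to be counted, then $\theta(\lambda_k)=0$ for all $k\leq K$, and (\ref{E:FL}) gives
\[
\Big|\sum_{k\leq K}F(\lambda_k)\Big|=\sum_{k\leq K}\nu(\lambda_k)\gg \frac{K}{(\log z)^d}\gg \frac KL.
\]
The number of such pairs is thus $O(X^2L^4/z)=O(X^2/L^A)$, provided that
\begin{equation}\label{E:variance}
\sum_{m,n\leq X}\Big(\sum_{k\leq K}F(\lambda_k)\Big)^2\ll \frac{K^2X^2L^2}{z}.
\end{equation}

Expand the square as a sum over $k,k'\leq K$, and set $\Delta:=|f(k)g(k')-f(k')g(k)|\leq L^{O(1)}$. Since $f$ and $g$ are linearly independent, for each $k$ there are at most $d$ values of $k'$ with $\Delta=0$. These terms contribute $O(KX^2L^2)$, which is acceptable as $K\geq z$. It remains to fix $k$ and $k'$ with $\Delta\neq0$ and to prove that
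\begin{equation}\label{E:correlation}
\sum_{m,n\leq X}F(\lambda_k)F(\lambda_{k'})\ll \frac{X^2L^2}{z}.
\end{equation}

Partition the pairs $(m,n)$ into at most $N$ segments according to the value of $\lambda_k$. Consecutive pairs in a segment differ by $(g(k),-f(k))$. So along a segment, $\lambda_{k'}$ runs through an arithmetic progression $J\subseteq[1,N]$ with difference $\Delta$. For $\pi\mid\Delta$, set $\gamma_\pi:=0$ if $\pi$ divides the terms of $J$ and $\gamma_\pi:=\pi/(\pi-1)$ otherwise. For any fixed $C>0$, we have
\begin{equation}\label{E:two sums}
\sum_{j\in J}\theta(j)=|J|\prod_{\pi\mid\Delta}\gamma_\pi+O_C\Big(\frac X{L^C}\Big),\qquad
\sum_{j\in J}\nu(j)=|J|\prod_{\pi\mid\Delta,\ \pi<z}\gamma_\pi+O_C\Big(\frac X{L^C}\Big).
\end{equation}
The first estimate follows from (\ref{E:SW}). The second is trivial if $|J|\leq\sqrt X$ or if $\gamma_\pi=0$ for some $\pi<z$. Otherwise it follows from (\ref{E:FL}) with $M=|J|$, applied to the linear polynomial that parametrizes $J$: for $\pi<z$ we have $\rho(\pi)=0$ if $\pi\mid\Delta$ and $\rho(\pi)=1$ if not, and $\log M/\log z\gg L/\log L$.

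The main terms in (\ref{E:two sums}) differ only through the primes $\pi\geq z$ dividing $\Delta$, and there are $O(1)$ of these. If none of them divides the terms of $J$, then the main terms differ by $O(|J|L/z)$. For the remaining segments, they differ by $O(|J|L)$. These remaining segments contain only $O(X^2/z)$ pairs in total, since $\gcd(f(k'),g(k'))=1$ implies that a given prime $\pi\leq X$ divides $\lambda_{k'}$ for only $O(X^2/\pi)$ pairs. As $F(\lambda_k)$ is constant on each segment, we obtain
\[
\sum_{m,n\leq X}F(\lambda_k)F(\lambda_{k'})\ll L\sum_{\text{segments}}\Big|\sum_{j\in J}F(j)\Big|\ll_C L\Big(\frac{X^2L}{z}+\frac{NX}{L^C}\Big).
\]
Taking $C$ large enough gives (\ref{E:correlation}), and hence (\ref{E:variance}).
\end{proof}

Call a set $S\subseteq\NN^2$ \defi{large} if there is an $A>0$ such that $|S\cap[1,X]^2|\geq X^2/(\log X)^A$ for an unbounded set of $X$.

\begin{lemma}\label{L:step}
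Let $S$ be a large set such that $mf+ng$ is admissible for all $(m,n)\in S$. Then the following set is also large:
\[
\big\{\big(m,\,mf(k)+ng(k)\big): (m,n)\in S,\ k\in\NN,\ mf(k)+ng(k)\text{ is prime}\big\}.
\]
\end{lemma}
\begin{proof}
Take $A$ and a sufficiently large $X$ as in the definition, and apply Lemma~\ref{L:average} with $A+1$. At least half of the pairs in $S\cap[1,X]^2$ give a prime at some $k\leq(\log X)^B$. So a single such $k$ works for at least $\tfrac12X^2/(\log X)^{A+B}$ pairs. For this $k$, the map $(m,n)\mapsto(m,mf(k)+ng(k))$ is injective and sends $[1,X]^2$ into $[1,Y]^2$ with $Y=X(\log X)^{O(1)}$. The new set therefore has at least $Y^2/(\log Y)^{O(1)}$ elements in $[1,Y]^2$.
\end{proof}

\subsection{Construction of the curves}

Let $S_0$ be the set of pairs $(p,p')$ of primes congruent to $3$ modulo $8$ with $\legendre{p'}{p}=-1$. By quadratic reciprocity, any two distinct primes congruent to $3$ modulo $8$ form such a pair in exactly one order. So $S_0$ is large by (\ref{E:SW}). We now apply Lemma~\ref{L:step} three times, each time to the set just obtained. In each case, admissibility holds because the values at $T=0$ and $T=1$ are coprime.

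\begin{enumerate}
\item Take $f=8T+2$ and $g=1$; the two values of $pf+p'g$ are $2p+p'$ and $10p+p'$. We obtain a large set $S_1$ of pairs of primes $(p,r)$ with $r=(8k+2)p+p'$. They satisfy $r\equiv1\pmod 8$ and $\legendre pr=\legendre rp=\legendre{p'}{p}=-1$.

\item Take $f=1$ and $g=16T^4$; the two values of $pf+rg$ are $p$ and $p+16r$. We obtain a large set $S_2$ of pairs of primes $(p,q)$, where $q=p+16n^4r$ for some $(p,r)\in S_1$ and $n\in\NN$.

\item Set $u=4T^2-1$, $v=4T$ and $w=4T^2+1$, so that $u^2+v^2=w^2$. Take $f=(2uv)^2$ and $g=(u^2-v^2)^2$, which are linearly independent since $f(0)=0\neq g(0)$. For $k\in\NN$, the natural numbers $u(k)$ and $v(k)$ are coprime and of opposite parity, so $f(k)$ and $g(k)$ are coprime natural numbers. The two values of $pf+qg$ are $q$ and $576p+49q$, which are coprime since $q>p\geq3$. We obtain a large set $S_3$ of pairs of primes $(p,\ell)$, where $\ell=f(k)p+g(k)q$ for some $(p,q)\in S_2$ and $k\in\NN$.
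\end{enumerate}

By construction, each pair $(p,\ell)\in S_3$ comes from data satisfying the hypotheses of Theorem~\ref{T:examples}. It thus gives an elliptic curve $E/\QQ$ of rank $2$, with $j$-invariant
\[
j_E=\frac{256(b+b')^3}{b^2b'}=\frac{64(4q-p)^3}{p^2q}.
\]
In particular, $p$ divides the denominator of $j_E$. Infinitely many primes $p$ occur, since otherwise $S_3$ would have only $O(X)$ elements in $[1,X]^2$. So $j_E$ takes infinitely many values, and Theorem~\ref{T:MAIN} follows. \qed

\begin{thebibliography}{HLP00}

\bibitem[AW26]{AW} N.~Achenjang and K.~Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062 (2026).

\bibitem[BST22]{BST} T.~Browning, E.~Sofos and J.~Ter\"av\"ainen, \emph{Bateman--Horn, polynomial Chowla and the Hasse principle with probability 1}, arXiv:2212.10373 (2022).

\bibitem[BJ16]{BJ} D.~Byeon and K.~Jeong, \emph{Infinitely many elliptic curves of rank exactly two}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{92} (2016), 64--66.

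\bibitem[Gra95]{Gra} A.~Granville, \emph{Harald Cram\'er and the distribution of prime numbers}, Scand. Actuar. J. (1995), no.~1, 12--28.

\bibitem[HLP00]{HLP} E.~W.~Howe, F.~Lepr\'evost and B.~Poonen, \emph{Large torsion subgroups of split Jacobians of curves of genus two or three}, Forum Math. \textbf{12} (2000), 315--364.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, American Mathematical Society, 2004.

\bibitem[Jeo18]{Jeong} K.~Jeong, \emph{Infinitely many elliptic curves of rank exactly two, II}, arXiv:1805.00639 (2018).

\bibitem[Kai23]{Kai} W.~Kai, \emph{Linear patterns of prime elements in number fields}, arXiv:2306.16983 (2023).

\bibitem[RS01]{RS} K.~Rubin and A.~Silverberg, \emph{Rank frequencies for quadratic twists of elliptic curves}, Experiment. Math. \textbf{10} (2001), 559--569; arXiv:math/0010056.

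\bibitem[ST15]{ST} J.~H.~Silverman and J.~T.~Tate, \emph{Rational points on elliptic curves}, 2nd ed., Springer, 2015.

\bibitem[SS23]{SS} A.~N.~Skorobogatov and E.~Sofos, \emph{Schinzel Hypothesis on average and rational points}, Invent. Math. \textbf{231} (2023), 673--739.

\bibitem[TZ08]{TZ} T.~Tao and T.~Ziegler, \emph{The primes contain arbitrarily long polynomial progressions}, Acta Math. \textbf{201} (2008), 213--305.

\bibitem[Zyw25]{Zyw25} D.~Zywina, \emph{There are infinitely many elliptic curves over the rationals of rank $2$}, arXiv:2502.01957 (2025).

\bibitem[Zyw26]{Zyw26} D.~Zywina, \emph{On the infinitude of elliptic curves over a number field with prescribed small rank}, arXiv:2602.10865 (2026).

\end{thebibliography}

\end{document}
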